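\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\CP{\mathbb{CP}^2}
\def\CPb{\overline{\mathbb{CP}}{}^2}
\def\N{\mathcal N}
\def\p{\partial}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}

\title{Blowing up trisections of $4$--manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the trisections of every smooth, closed, connected, oriented $4$--manifold up to blowing up, that is, up to connected sum with the genus one trisection of $\CPb$. Each of the three sectors determines a Nielsen class of generators of the fundamental group. We show that these three classes are a complete invariant and that all triples occur. Thus stabilization, in the uniqueness theorem of Gay and Kirby, can be traded for an operation which creates no $1$-- or $3$--handles and does not destroy Seiberg--Witten invariants. In particular the $4$--dimensional analogues of Waldhausen's theorem and Haken's lemma hold after blowing up, and simply connected $4$--manifolds up to blow-up correspond bijectively to trisections into three $4$--balls up to blow-up.
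\end{abstract}

\maketitle

\section{Introduction}

The model for what follows is the theory of Heegaard splittings. By the Reidemeister--Singer theorem, two splittings of a closed, connected, oriented $3$--manifold have a common stabilization. One then asks when the stabilizations can be dispensed with. For $S^3$ they can, by Waldhausen's theorem \cite{Wald}, and Haken's lemma \cite{Haken} says that a splitting of a connected sum is a connected sum of splittings. In general they cannot, and the basic obstruction is algebraic: each handlebody gives a generating tuple for the fundamental group, well defined up to Nielsen equivalence.

Gay and Kirby \cite{GK} found the $4$--dimensional version of the Reidemeister--Singer theorem. Our subject is the $4$--dimensional version of the rest of this picture. All $4$--manifolds below are smooth, closed, connected and oriented, and all diffeomorphisms preserve orientation.

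\begin{definition}
A \emph{$(g;k_1,k_2,k_3)$--trisection} $T$ of $X$ is a decomposition $X=X_1\cup X_2\cup X_3$ into \emph{sectors} $X_i\cong\natural^{k_i}(S^1\times B^3)$, such that
\[ H_\alpha=X_3\cap X_1,\qquad H_\beta=X_1\cap X_2,\qquad H_\gamma=X_2\cap X_3 \]
are genus $g$ handlebodies with common boundary $\Sigma=X_1\cap X_2\cap X_3$. A \emph{diffeomorphism of trisections} takes $X_i$ to $X_i'$ for each $i$.
\end{definition}

We have $\chi(X)=2+g-k_1-k_2-k_3$. The \emph{spine} $H_\alpha\cup H_\beta\cup H_\gamma$ determines $T$ up to diffeomorphism \cite{GK,LP}. It is recorded by a \emph{diagram} $(\Sigma,\alpha,\beta,\gamma)$, consisting of a cut system for each handlebody.

Let $S_i$ be the genus one trisection of $S^4$ with $k_i=1$. Passing from $T$ to $T\#S_i$ is called \emph{$i$--stabilization}. Gay and Kirby proved that every $X$ has a trisection, and that any two trisections of $X$ become isotopic after stabilizations \cite[Theorems 4 and 11]{GK}. (They assume $k_1=k_2=k_3$, which can always be arranged by stabilizing.) Without stabilization, trisections have been classified when $g\le2$ \cite{MZ1} and when some $k_i\ge g-1$ \cite{MSZ}. Meier, Schirmer and Zupan \cite{MSZ} raised the questions of whether the theorems of Waldhausen and Haken carry over.

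Dimension four offers a second way to enlarge a trisection, which leaves the $k_i$ alone.

\begin{definition}[Blowing up]
Let $E$ be the $(1;0,0,0)$--trisection of $\CPb$. A \emph{blow-up} of a trisection $T$ of $X$ is a trisection $T\#nE$ of $X\#n\CPb$, for some $n\ge0$.
\end{definition}

Two generating $k$--tuples of a group $\pi$ are \emph{Nielsen equivalent} if the corresponding surjections $F_k\to\pi$ differ by an automorphism of the free group $F_k$. We allow the empty tuple when $\pi$ is trivial. The following invariants are due to Islambouli \cite{Isl}, who used them to distinguish trisections of the same manifold.

\begin{definition}
The \emph{$i$th Nielsen class} $\N_i(T)$ is the class of the image of a basis under the surjection $\pi_1(X_i)\to\pi_1(X)$.
\end{definition}

Note that $\N_i(T)$ remembers $k_i$. It does not depend on a base point, and it is unchanged by blowing up and by $j$--stabilization for $j\ne i$. Here, as throughout, we identify $\pi_1(X\#n\CPb)$ with $\pi_1(X)$ and regard maps of fundamental groups as defined up to conjugation.

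\begin{theorem}[Existence]\label{T:Existence}
Let $N_1,N_2,N_3$ be any three Nielsen classes of generating tuples of $\pi_1(X)$. Then for some $n$ there is a trisection $T$ of $X\#n\CPb$ with $\N_i(T)=N_i$ for each $i$.
\end{theorem}

Our main result is that there are no other invariants.

\begin{theorem}[Uniqueness]\label{T:Uniqueness}
Let $T$ and $T'$ be trisections of $X$. The following are equivalent.
\begin{enumerate}
\item $\N_i(T)=\N_i(T')$ for $i=1,2,3$.
\item For some $n$ there is a diffeomorphism of trisections $T\#nE\to T'\#nE$ inducing the identity on $\pi_1(X)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Only one sign of blow-up is used, and this matters. Summing with both $\CP$ and $\CPb$ eventually erases the smooth structure of a simply connected manifold \cite{Wall}. Summing with $\CPb$ alone retains the Seiberg--Witten invariants \cite{FS1}. For example, infinitely many of the homotopy $K3$ surfaces of \cite{FS2} remain pairwise distinct however often they are blown up.
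\end{remark}

The two theorems give a calculus for simply connected $4$--manifolds in which the sectors are always balls. A $(g;0,0,0)$--trisection diagram is just a surface with three cut systems, any two of which form a Heegaard diagram of $S^3$.

\begin{corollary}\label{C:Diagrams}
Passing from a diagram to its $4$--manifold gives a bijection between
\begin{enumerate}
\item $(g;0,0,0)$--trisection diagrams of all genera, modulo handle slides, diffeomorphism and blowing up, and
\item simply connected $4$--manifolds, modulo diffeomorphism and blowing up.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{T:Existence}, applied to three empty tuples, gives surjectivity. Theorem~\ref{T:Uniqueness} gives injectivity, since two cut systems for a handlebody are related by handle slides.
\end{proof}

Following \cite{MSZ}, call a trisection \emph{standard} if it is a connected sum of genus one trisections and copies of the genus two trisection of $S^2\times S^2$.

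\begin{corollary}\label{C:Waldhausen}
Every trisection of $S^4$ has a standard blow-up. The same holds for every connected sum of copies of $S^1\times S^3$, $\CP$, $\CPb$ and $S^2\times S^2$.
\end{corollary}

\begin{corollary}\label{C:Haken}
Every trisection of $X\#X'$ has a blow-up which is the connected sum of a trisection of a blow-up of $X$ and a trisection of a blow-up of $X'$.
\end{corollary}

\begin{remark}
We give no bound on the number of blow-ups, and we do not decide when they can be omitted. Also, Theorem~\ref{T:Uniqueness} classifies trisections up to diffeomorphism, which is the relation that diagrams see. We do not claim that the diffeomorphism is isotopic to the identity.
\end{remark}

\section{Discussion and examples}

We start with some cases in which the Nielsen classes are easy to list.

\begin{itemize}
\item If $X$ is simply connected, a Nielsen class is only a length. So any two $(g;k_1,k_2,k_3)$--trisections of $X$ have diffeomorphic blow-ups.

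\item If $\pi_1(X)$ is free, Nielsen's theorem says that all generating tuples of a given length are equivalent. For the manifolds in Corollary~\ref{C:Waldhausen}, every triple $k_1,k_2,k_3\ge b_1(X)$ is realized by a standard trisection, so that corollary follows from Theorem~\ref{T:Uniqueness}.

\item If $X$ is simply connected, then $X\#p\CP\#q\CPb$ is a connected sum of copies of $\CP$ and $\CPb$ for suitable $p$ and $q$ \cite{Wall}. So every trisection of $X$ becomes standard if blow-ups of both signs are allowed.

\item Let $\pi_1(X)=\Z/p$ with $p\ge3$. A class of length one is a generator up to sign, and there is a single class of each greater length. Keeping track of $\pi_1(X)$, there are therefore exactly $(\varphi(p)/2)^3$ trisections with $k_1=k_2=k_3=1$ up to blowing up, where $\varphi$ is Euler's function.

\item By Grushko's theorem \cite{LS}, a generating tuple of $\pi_1(X)*\pi_1(X')$ is Nielsen equivalent to a generating tuple of $\pi_1(X)$ followed by one of $\pi_1(X')$. Given a trisection $T$ of $X\#X'$, split its three classes in this way and realize the halves using Theorem~\ref{T:Existence}. The connected sum of the resulting trisections has the same Nielsen classes as $T$, so Theorem~\ref{T:Uniqueness} gives Corollary~\ref{C:Haken}.
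\end{itemize}

\textbf{Invariants.} Suppose that $I$ is a diffeomorphism invariant of trisections with values in an integral domain, and that $I(T\#E)=\lambda I(T)$ for a fixed $\lambda\ne0$. Theorem~\ref{T:Uniqueness} says that for simply connected $X$ the value $I(T)$ depends only on $X$ and the numbers $k_i$. So a blow-up formula is enough to make $I$ an invariant of smooth manifolds, with no hypothesis on its behavior under stabilization. By the same token, no such $I$ can show that a trisection of $S^4$ is nonstandard.

\textbf{The idea of the proof, and its sources.} We take the uniqueness theorem of \cite{GK} as input and prove that its stabilizations can be cancelled. A $1$--stabilization gives $X_1$ a new $1$--handle, together with a $2$--handle that cancels it. The difficulty is that a trisection may be destabilized along two unrelated $2$--handles. We use blow-ups to make the two attaching circles disjoint on $\Sigma$, and then to change crossings between them until both cancel the same $1$--handle. All of this has to be done on the central surface, with no further stabilization in any sector. This is possible because, as seen from $\p X_1$, a blow-up is itself a Heegaard stabilization.

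Several ingredients are classical. Changing crossings with a $\pm1$--framed unknot goes back to Lickorish \cite{Lick} and is basic to Kirby calculus \cite{Kirby}. Putting arcs into a Heegaard surface by stabilizing it is used in \cite{GK}. The algebra in Proposition~\ref{P:Cancel} is a form of Tietze's argument, and the overall statement is modelled on Wall's stable classification \cite{Wall}. The new points are Propositions~\ref{P:Compare} and~\ref{P:Cancel}.

\section{Trisections and cancelling curves}\label{S:Curves}

We work with the first sector. The only property of $E$ that we use is that the three curves $\alpha_0,\beta_0,\gamma_0$ of its diagram meet pairwise in one point. Everything therefore applies equally to the other two sectors.

Write $Y=\p X_1=H_\alpha\cup H_\beta\cong\#^{k_1}(S^1\times S^2)$, so that $\pi_1(Y)=\pi_1(X_1)$. A \emph{marking} of $T$ by a free group $F$ is an isomorphism $\pi_1(X_1)\to F$. It gives a surjection $\rho\colon F\to\pi_1(X)$. For trisections marked by the same group, write $T\approx T'$ if some blow-up of $T$ is diffeomorphic to some blow-up of $T'$ by a diffeomorphism respecting the markings. Such a diffeomorphism also respects the maps $\rho$.

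To \emph{blow up in a disk} $\Omega\subset\Sigma$ is to replace $\Omega$ by a once-punctured torus $P$ carrying $\alpha_0,\beta_0,\gamma_0$. This does not change $Y$, and it stabilizes the Heegaard surface $\Sigma\subset Y$ inside a ball. We often keep the names $T$ and $\Sigma$ after blowing up.

A \emph{$\gamma$--curve} is a simple closed curve on $\Sigma$ bounding a disk in $H_\gamma$. By van Kampen's theorem, $\ker\rho$ is normally generated by the curves of a cut system for $H_\gamma$. A band sum of two disjoint $\gamma$--curves, along an arc in $\Sigma$ whose interior misses them, is a $\gamma$--curve.

A \emph{sphere curve} is a simple closed curve bounding disks in both $H_\alpha$ and $H_\beta$. These disks form its \emph{sphere} in $Y$. Two curves are \emph{dual} if they meet transversely in one point. A \emph{cancelling curve} is a $\gamma$--curve which is dual to some sphere curve.

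\begin{lemma}\label{L:Destab}
Let $d$ be a cancelling curve representing $t\in F$, with dual sphere curve $c$. Let $B\subset F$ be the fundamental group of the complement of the sphere of $c$.
\begin{enumerate}
\item We have $T=T_0\#S_1$, with $F=B*\langle t\rangle$ and $B$ the group of the first sector of $T_0$. The trisection $T_0$, marked by $F/\nc t$, depends only on $d$. We denote it by $T/d$.
\item If $d'$ is another $\gamma$--curve dual to $c$, representing $t'$, then there is a diffeomorphism $T/d\to T/d'$ inducing the isomorphism $F/\nc t\cong B\cong F/\nc{t'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N$ be a regular neighborhood of $c\cup d$ in $\Sigma$. In each of the three handlebodies $H$, one of $c$ and $d$ bounds a disk, and hence so does $\p N$. Cutting along these disks writes $H=H^0\natural(S^1\times B^2)$. The pairwise unions of the $H^0$ are connected summands of connected sums of copies of $S^1\times S^2$, so the $H^0$ form the spine of a trisection $T_0$. The three solid tori form the spine of $S_1$.

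For $e=c$ or $e=d$, surgery along $e$ turns $\Sigma$ into a surface $\Sigma_e$ which is $\Sigma\setminus N$ with a disk attached. We identify it with the central surface of $T_0$. Inclusion induces homomorphisms
\[ \pi_1(\Sigma_e)\longrightarrow\pi_1(H)/\nc e . \]
In $\pi_1(H)=\pi_1(H^0)*\Z$ the curve $e$ is either trivial or a generator of $\Z$. So the kernel of this homomorphism is the kernel of $\pi_1(\Sigma_e)\to\pi_1(H^0)$, which determines $H^0$.

Thus the spine of $T_0$ can be recovered from $d$ alone, and also from $c$ alone. The natural maps $\pi_1(\Sigma_d)\to F/\nc t$ and $\pi_1(\Sigma_c)\to B$ give markings of $T_0$, and these correspond under $B\cong F/\nc t$. The description by $d$ proves (1). The description by $c$, applied to both $d$ and $d'$, proves (2).
\end{proof}

In (2) the curves $d$ and $d'$ may intersect. If they are freely homotopic in $Y$, the isomorphism in (2) is the identity, and so $T/d\approx T/d'$.

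If we blow up in a disk missing $d$, we can first isotope $c$ off that disk, keeping it dual to $d$. So $d$ remains a cancelling curve, and $(T\#E)/d=(T/d)\#E$. We use this without further comment.

\begin{lemma}\label{L:Whisker}
Let $d$ be a cancelling curve, $\Omega$ a disk missing $d$, and $\sigma$ an embedded arc from $d$ to $\p\Omega$ which otherwise misses $d\cup\Omega$. Blow up in $\Omega$, and let $d^+$ be a band sum of $d$ with $\gamma_0$ along $\sigma$, continued into $P$. Then $d^+$ is a cancelling curve, freely homotopic to $d$ in $Y$, and $T/d^+\approx T/d$.
\end{lemma}

\begin{proof}
An isotopy of $\Sigma$ preserving $d$ shrinks $\sigma\cup\Omega$ into a small neighborhood of a point of $d$. So before blowing up we may choose the sphere curve $c$ dual to $d$ to miss $\sigma\cup\Omega$. Afterwards $c$ is dual to both $d$ and $d^+$. Since $\gamma_0$ is null-homotopic in $Y$, Lemma~\ref{L:Destab} applies.
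\end{proof}

We regard a collection $D$ of disjoint $\gamma$--curves as an unframed link in $Y$. Call $D$ \emph{primitive} if each of $H_\alpha$ and $H_\beta$ contains disjoint disks, one for each component of $D$, meeting that component once and missing the others.

\begin{lemma}\label{L:Primitive}
Any collection $D$ of disjoint $\gamma$--curves can be made primitive by blowing up once next to each component and band summing that component with the new $\gamma_0$. This does not change the isotopy class of the link $D$.
\end{lemma}

\begin{proof}
Choose each band to miss $\alpha_0$ and $\beta_0$. These curves then bound the required disks. Each component has been altered inside a ball by connected sum with $\gamma_0$, which is an unknot.
\end{proof}

Lemma~\ref{L:Whisker} shows that this operation takes a cancelling component $d$ to a cancelling curve, and does not change $T/d$ up to $\approx$.

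We next need the Reidemeister--Singer theorem for sutured manifolds. Let $M$ be a compact, connected, oriented $3$--manifold whose boundary is divided by a nonempty $1$--manifold $s$ into surfaces $R_+$ and $R_-$, which have equal Euler characteristics and no closed components. A \emph{Heegaard surface} for $M$ is a surface with boundary $s$ which cuts $M$ into two pieces, obtained from $R_+\times I$ and $R_-\times I$ by attaching $1$--handles. Heegaard surfaces exist, and any two become isotopic rel boundary after stabilizations \cite{Ju,JTZ}.

\begin{lemma}\label{L:Align}
Let $D$ be a primitive collection of $\gamma$--curves. Each of the following can be achieved by blowing up in disks disjoint from $D$. The disks may be placed anywhere in $\Sigma\setminus D$.
\begin{enumerate}
\item Given disjoint bands in $Y$, each meeting $D$ exactly in its two short sides, the bands can be isotoped into $\Sigma$, keeping their short sides on $D$.
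\item If $D$ has one or two components, and a sphere $S\subset Y$ meets each component transversely once, then there is a sphere curve, dual to each component of $D$, whose sphere is isotopic to $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be a thin neighborhood of $D$ in $\Sigma$, co-oriented towards $H_\alpha$. Let $M$ be the exterior of $D$ in $Y$, with sutures $\p A$. Primitivity says that each of $H_\alpha$ and $H_\beta$ is a boundary connected sum of a handlebody with solid tori having the components of $D$ as longitudes. So each is obtained from $A\times I$ by attaching $1$--handles, and $\Sigma\cap M$ is a connected Heegaard surface for $M$. We construct a second Heegaard surface with the desired property.

In case (1), rotate the ends of the bands around $D$ until they are tangent to $A$. A further half turn at one end switches the side of $A$ along which that end is attached. So we can arrange that the union $R$ of $A$ and the bands is a surface whose co-orientation extends that of $A$. Let $W=R\times[-1,1]$.

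In case (2), arrange that $A$ meets a collar $S\times J$ in a product. Then $A\cap S$ consists of one or two co-oriented arcs. Extend them to a co-oriented simple closed curve $c\subset S$, and put $R=A\cup(c\times J)$. Again $R$ is $A$ with bands attached. Let $W$ be the union of $R\times[-1,1]$ and $S\times J$. Each half of $W$ is obtained from $R\times I$ by attaching a $2$--handle along $c$, and this $2$--handle cancels one of the bands.

In both cases, then, each half of $W$ is $A\times I$ with $1$--handles attached. The exterior of $W$ is connected; in case (2) this is because $S$ is nonseparating. Choose a Heegaard surface for this exterior, with sutures $\p R$, and let $\Sigma'$ be its union with $R$. Then $\Sigma'\cap M$ is a Heegaard surface for $M$. In case (1) $\Sigma'$ contains the bands, and in case (2) it meets $S$ exactly in $c$.

Stabilize $\Sigma'$ away from $R$ and $S$, and stabilize $\Sigma$ away from $D$, until they are isotopic rel a neighborhood of $D$. The stabilizations of $\Sigma$ can be supplied by blow-ups, at any points of the connected surface $\Sigma\setminus D$. Now carry the bands, or $S$ and $c$, along the isotopy.
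\end{proof}

\begin{lemma}\label{L:Crossing}
Let $D$ be a collection of disjoint $\gamma$--curves, and let $L$ be obtained from the link $D$ by a crossing change. After blowing up, $L$ is isotopic to a collection of disjoint $\gamma$--curves. If the crossing is between distinct components, then each cancelling component $d$ of $D$ is replaced by a cancelling curve $d^+$ with $T/d^+\approx T/d$.
\end{lemma}

\begin{proof}
Given a band joining two strands of a link, one can bring the strands together along the band and insert a full twist between them. Every crossing change has this form, with the handedness of the twist prescribed in advance. Indeed, the two strands at a crossing are joined by two short bands, making quarter turns in opposite directions. These are mirror images of each other. So the crossing is changed by a left-handed twist along one of them, and by a right-handed twist along the other.

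Choose the band for the handedness of the twist described in the next paragraph. By Lemmas~\ref{L:Primitive} and~\ref{L:Align}(1) we may assume that it lies in $\Sigma$, with core arc $\sigma$. Blow up in a small disk about the midpoint of $\sigma$.

In $Y$, picture this blow-up as adding to $\Sigma$ an unknotted tube which arches over $\sigma$. One of $\alpha_0,\beta_0$ is the belt circle of the tube. The other runs over the arch and returns beneath it. The curve $\gamma_0$ runs over the arch, winding once around the tube, and returns beneath it, crossing $\sigma$ once. Take two parallel copies of $\gamma_0$, and band sum one to each strand along the two halves of $\sigma$. The result is a collection of disjoint $\gamma$--curves. As a link, it is obtained by bringing the two strands together and sending them side by side over the arch, where they make one full twist. So it is isotopic to $L$.

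If the two strands belong to distinct components, each of these has been changed only by operations as in Lemma~\ref{L:Whisker}. This gives the last statement.
\end{proof}

\section{Existence}

\begin{proposition}\label{P:Realize}
Let $T$ be marked by $F$, and let $t\in\ker\rho$ be a member of a basis of $F$. Then some blow-up of $T$ has a cancelling curve representing $t$.
\end{proposition}

\begin{proof}
Write $t$ as a product of conjugates of the curves of a cut system for $H_\gamma$ and their inverses. Take disjoint parallel copies of these curves, one for each factor, and make this collection primitive by Lemma~\ref{L:Primitive}. Join the components in a chain by bands in $Y$, following the conjugating paths and respecting orientations, so that the band sum represents $t$. By Lemma~\ref{L:Align}(1) we may put the bands in $\Sigma$. The band sum is then a $\gamma$--curve representing $t$.

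Every automorphism of $F$ is induced by a diffeomorphism of $Y$. So $t$ is also represented by a knot $K$ meeting some sphere transversely once. Our $\gamma$--curve is homotopic to $K$, so finitely many crossing changes make it isotopic to $K$. By Lemma~\ref{L:Crossing}, after blowing up there is a $\gamma$--curve isotopic to $K$. Lemmas~\ref{L:Primitive} and~\ref{L:Align}(2) turn it into a cancelling curve.
\end{proof}

In particular, some blow-up of $T$ is a $1$--stabilization if and only if $\N_1(T)$ contains a tuple with a trivial entry.

A \emph{null system} is a tuple $\mathbf t=(t_1,\dots,t_m)$ of elements of $\ker\rho$ which is part of a basis of $F$. Given one, apply Proposition~\ref{P:Realize} and Lemma~\ref{L:Destab} to $t_1$, then to the image of $t_2$ in $F/\nc{t_1}$, and so on. We get a trisection marked by $F/\nc{\mathbf t}$, whose $m$--fold $1$--stabilization is a blow-up of $T$. We call it a \emph{reduction of $T$ along $\mathbf t$}. It is a trisection of a blow-up of $X$, with the same second and third Nielsen classes as $T$.

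\begin{proof}[Proof of Existence, Theorem~\ref{T:Existence}]
Start with any trisection $T$ of $X$, and let $y_1,\dots,y_k$ be a basis of $\pi_1(X_1)$. Let $(g_1,\dots,g_l)$ represent $N_1$. The first sector of $T\#lS_1$ has group $F=F(y)*F(z)$, where $z=(z_1,\dots,z_l)$ and $\rho(z_j)=1$.

Choose $w_j\in F(y)$ with $\rho(w_j)=g_j$, and put $v_j=z_jw_j$. Then $(y,v)$ is a basis of $F$ and $\rho(v_j)=g_j$. Next choose $u_i\in F(v)$ with $\rho(u_i)=\rho(y_i)$, and put $t_i=y_iu_i^{-1}$. Then $(\mathbf t,v)$ is a basis and $\mathbf t$ is a null system. A reduction of $T\#lS_1$ along $\mathbf t$ has first Nielsen class $N_1$, and its other two classes are those of $T$. Repeat in the second and third sectors.
\end{proof}

\section{Uniqueness}

We begin with two standard facts. If $V$ is a free factor of $F$, say that a tuple is \emph{complementary} to $V$ if, together with a basis of $V$, it forms a basis of $F$.

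\begin{lemma}\label{L:Nielsen}
Any two tuples complementary to $V$ are related by a sequence of moves, each of which inverts one entry, or multiplies one entry on the left or right by an element of the subgroup generated by $V$ and the other entries.
\end{lemma}

\begin{proof}
Let the tuples be $s$ and $s'$, and let $v$ be a basis of $V$. Write the basis $(v,s')$ as words in the letters $(v,s)$, and apply Nielsen reduction \cite[Section I.2]{LS}. Apart from inversions, each step either shortens a member, or alters a member which is at least as long as another member of even length. So the members $v_j$, which have length one, are never altered. The process ends with a basis of letters, and so takes $s'$ to $s$ up to order and inversion. Permutations are compositions of the allowed moves.
\end{proof}

\begin{lemma}\label{L:Sphere}
Let $d\subset Y$ be a knot which meets some sphere transversely once and represents $t$. If $F=B*\langle t\rangle$, then $d$ meets transversely once a sphere whose complement has fundamental group $B$. The isotopy class of this sphere in $Y$ depends only on $B$.
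\end{lemma}

\begin{proof}
A neighborhood of $d$ and the given sphere is a punctured $S^1\times S^2$. So $Y=Y_0\#(S^1\times S^2)$, with $d=S^1\times\{\mathrm{pt}\}$ and $F=\pi_1(Y_0)*\langle t\rangle$. By Lemma~\ref{L:Nielsen} with $V=\langle t\rangle$, a basis of $\pi_1(Y_0)$ can be taken to a basis of $B$ by moves that leave $t$ alone. Each move is induced by flipping one of the $S^1\times S^2$ summands of $Y_0$, viewed as a handle, or by sliding one of its feet along a loop. This can be done in the complement of $d$. The image of the given sphere under the resulting diffeomorphism is the sphere we want.

The last statement is a consequence of Laudenbach's theorem \cite{Lau}, in the form that isotopy classes of essential spheres in $Y$ correspond bijectively to one-edge free splittings of $F$; see \cite{AS}. The splitting given by a nonseparating sphere is determined by the conjugacy class of its vertex group $B$.
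\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{P:Compare}
Let $d$ and $d'$ be cancelling curves for $T$, representing $t$ and $t'$, and suppose that $F=B*\langle t\rangle=B*\langle t'\rangle$. Mark $T/d$ and $T/d'$ by $B$, using $F/\nc t\cong B\cong F/\nc{t'}$. Then $T/d\approx T/d'$.
\end{proposition}

\begin{proof}
Make $d$ and $d'$ transverse. We use induction on $|d\cap d'|$, for all trisections at once.

Suppose first that $d$ and $d'$ are disjoint. By Lemma~\ref{L:Sphere}, there is a sphere $S$ meeting $d$ once, whose complement has group $B$, and $d'$ is isotopic in $Y$ to a knot meeting $S$ once. A generic such isotopy passes $d'$ through $d$ finitely many times. So finitely many crossing changes, each between the two distinct components, turn $d\cup d'$ into a link whose components each meet $S$ once.

Perform these crossing changes using Lemma~\ref{L:Crossing}, and then apply Lemma~\ref{L:Primitive}. Up to $\approx$, this changes neither $T/d$ nor $T/d'$. Now Lemma~\ref{L:Align}(2) gives a single sphere curve dual to both $d$ and $d'$, whose sphere is isotopic to $S$. Lemma~\ref{L:Destab}(2) completes this case.

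Suppose now that $d\cap d'\ne\emptyset$. Choose disks $\Delta,\Delta'\subset H_\gamma$ bounded by $d,d'$ and meeting only in arcs. An outermost arc in $\Delta'$ cuts off a half-disk, which meets $\Sigma$ in an arc $\sigma\subset d'$. The interior of $\sigma$ misses $d$, and its two ends approach $d$ from the same side. Push a copy of $d$ off to that side and surger it along $\sigma$. This gives two $\gamma$--curves $e_1$ and $e_2$, disjoint from each other and from $d$, which together meet $d'$ in $|d\cap d'|-2$ points. Their band sum along a short arc $\tau$, crossing $\sigma$ once, is isotopic to $d$.

Let $c'$ be a sphere curve dual to $d'$. Choose $\tau$ to miss $c'$, and let $\Omega$ be a small disk about $\tau\cap\sigma$ which misses $c'$, $d$, $e_1$ and $e_2$. Blow up in $\Omega$. This time we picture $P$ from the point of view of $H_\gamma$, as $\Omega$ with a handle added, whose feet lie on $\tau$ on either side of $\sigma$. Since $\beta_0$ and $\gamma_0$ are dual, we may take $\gamma_0$ to be the belt circle of this handle, and $\beta_0$ to run over the handle and return along $\tau$. The new $H_\gamma$ is the old one with a $1$--handle attached. We consider two curves on the new surface.

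Let $d''$ be the curve which follows $d'$ and passes between the feet. It still bounds $\Delta'$ and is dual to $c'$. A copy of $d'$ pushed off $\Omega$ is also dual to $c'$, and is freely homotopic to $d''$ in $Y$. So Lemma~\ref{L:Destab} gives $T/d''\approx T/d'$.

Let $e$ be the band sum of $e_1$ and $e_2$ along the arc which follows $\tau$ but goes over the handle. This is a $\gamma$--curve, it is disjoint from $d$, and
\[ |e\cap d''|=|d\cap d'|-2. \]
Sliding the band across the disk in $H_\beta$ bounded by $\beta_0$ shows that $e$ is isotopic to $d$ as a knot in $Y$. In particular $e$ meets some sphere once. Apply Lemmas~\ref{L:Primitive} and~\ref{L:Align}(2) to $e$ alone, doing all blow-ups and the band sum away from $d\cup d''$. Then $e$ becomes a cancelling curve representing $t$, and its intersections with $d$ and $d''$ are unchanged.

The disjoint case now gives $T/d\approx T/e$, and the inductive hypothesis gives $T/e\approx T/d''$. Hence $T/d\approx T/d'$.
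\end{proof}

Taking $t'=t$, we see that the reduction of $T$ along a null system $\mathbf t$ is well defined up to $\approx$, and depends only on the $\approx$--class of $T$. Denote it by $T/\mathbf t$.

Say that null systems $\mathbf t$ and $\mathbf t'$ are \emph{adjacent} if they differ only in one entry, say the $i$th, and there is a subgroup $B$ containing all the other entries such that $F=B*\langle t_i\rangle=B*\langle t_i'\rangle$.

\begin{lemma}\label{L:Adjacent}
If $\mathbf t$ and $\mathbf t'$ are adjacent, then $T/\mathbf t$ and $T/\mathbf t'$ have diffeomorphic blow-ups, by a diffeomorphism inducing the identity on $\pi_1(X)$.
\end{lemma}

\begin{proof}
The first $i-1$ steps of the two reductions agree, and give a trisection marked by
\[ \bar F=\bar B*\langle t_i\rangle=\bar B*\langle t_i'\rangle,\qquad\text{where }\bar B=B/\nc{t_1,\dots,t_{i-1}}. \]
By Proposition~\ref{P:Compare}, the $i$th steps give equivalent trisections marked by $\bar B$. The remaining entries are the same elements of $\bar B$ on both sides, so the remaining steps agree. All of these identifications commute with the maps to $\pi_1(X)$.
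\end{proof}

\begin{proposition}[Cancellation]\label{P:Cancel}
Let $T$ and $T'$ be trisections of $X$ with $\N_1(T)=\N_1(T')$. If $T\#aS_1$ and $T'\#aS_1$ have diffeomorphic blow-ups, by a diffeomorphism inducing the identity on $\pi_1(X)$, then so do $T$ and $T'$.
\end{proposition}

\begin{proof}
Replacing $T$ and $T'$ by blow-ups, we may identify $T\#aS_1$ with $T'\#aS_1$. The group $F_0$ of its first sector then has two bases $(y,x)$ and $(y',x')$. Here $y=(y_1,\dots,y_k)$ and $y'=(y'_1,\dots,y'_k)$ are bases for the first sectors of $T$ and $T'$, while $x$ and $x'$ come from the stabilizations and lie in $\ker\rho$. Since the Nielsen classes agree, we may choose $y'$ so that $\rho(y_j')=\rho(y_j)$ for all $j$.

Stabilize $k$ more times, to get a trisection $U$ marked by $F=F_0*F(z_1,\dots,z_k)$, with $\rho(z_j)=1$. Then $T$ is a reduction of $U$ along $(x,z)$, and $T'$ is a reduction of $U$ along $(x',z)$. By Lemma~\ref{L:Adjacent}, it suffices to join these two null systems by a chain of adjacent ones.

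Put $v_j=z_jy_j'$, and let $V=\langle v_1,\dots,v_k\rangle$. Then $\rho(V)=\pi_1(X)$, and $(x',z)$ is complementary to $V$. In the system $(x,z)$, replace the $z_j$, one at a time, by
\[ \tilde z_j=z_jy_j'y_j^{-1}=v_jy_j^{-1}\in\ker\rho . \]
Each step is an adjacency, because $y_j'y_j^{-1}\in F_0$. Since $(y,x,v)$ is a basis of $F$, so is $(v,x,\tilde z)$. Thus $(x,\tilde z)$ is also complementary to $V$.

It remains to join any two null systems complementary to $V$. Let $s$ be any tuple complementary to $V$, not necessarily in $\ker\rho$. Choose $u_i\in V$ with $\rho(u_i)=\rho(s_i)$, and let $\hat s$ be the null system with entries $\hat s_i=s_iu_i^{-1}$. Put
\[ B_i=\langle V,\ s_j\ (j\ne i)\rangle=\langle V,\ \hat s_j\ (j\ne i)\rangle, \]
so that $F=B_i*\langle\hat s_i\rangle$. Changing the choice of $u_i$ changes $\hat s$ by an adjacency, with subgroup $B_i$. If we change $s_i$ by one of the moves in Lemma~\ref{L:Nielsen}, and keep the $u_j$ for $j\ne i$, then $B_i$ is unchanged. So $\hat s$ again changes by an adjacency. When $s$ is itself a null system we may take $\hat s=s$. Lemma~\ref{L:Nielsen} therefore supplies the required chain.
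\end{proof}

\begin{proof}[Proof of Uniqueness, Theorem~\ref{T:Uniqueness}]
Blowing up preserves Nielsen classes, so (2) implies (1).

Assume (1). Then $T$ and $T'$ have the same $k_i$, and hence the same genus. By the uniqueness theorem of \cite{GK}, there are $a_1,a_2,a_3$ and a diffeomorphism
\[ T\#a_1S_1\#a_2S_2\#a_3S_3\ \longrightarrow\ T'\#a_1S_1\#a_2S_2\#a_3S_3 \]
inducing the identity on $\pi_1(X)$. The trisections $T\#a_2S_2\#a_3S_3$ and $T'\#a_2S_2\#a_3S_3$ have the same first Nielsen class. So Proposition~\ref{P:Cancel} removes the summands $S_1$, at the cost of blowing up. The same proposition for the second sector removes the summands $S_2$, and for the third sector it removes the summands $S_3$.

We are left with a diffeomorphism $T\#nE\to T'\#n'E$ inducing the identity on $\pi_1(X)$. Comparing genera gives $n=n'$.
\end{proof}

\section{The case of framed links}

Let $L\subset S^3$ be an $m$--component framed link on which surgery gives $\#^m(S^1\times S^2)$. Attaching $2$--handles to $B^4$ along $L$, and capping off with $3$--handles and a $4$--handle, gives a homotopy sphere $X_L$.

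The Generalized Property R Conjecture asserts that $L$ can be changed by handle slides into the $0$--framed unlink. Its stable version allows one to add a split $0$--framed unlink first. Its weak version also allows cancelling pairs of $1$-- and $2$--handles, and is equivalent to $X_L\cong S^4$; see \cite{GST,MZ2}. We show that $(-1)$--framed unknots can do the work of these cancelling pairs.

Write $O^r_f$ for the $r$--component unlink with all framings equal to $f$, and $\sqcup$ for split union.

\begin{corollary}
The following are equivalent. In particular, both hold if $X_L\cong S^4$.
\begin{enumerate}
\item $X_L\#n\CPb\cong\#^n\CPb$ for some $n$.
\item For some $r$ and $n$, the link $L\sqcup O^r_0\sqcup O^n_{-1}$ can be changed by handle slides into $O^{m+r}_0\sqcup O^n_{-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume (2). The two links have diffeomorphic traces, and capping these off gives (1), by \cite{LP}.

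Assume (1). For a trisection with $k_1=0$, a cut system for $H_\gamma$ is a link in $Y=S^3$, framed by $\Sigma$. Handle slides on $\Sigma$ are handle slides of this link. So up to handle slides the link depends only on the diffeomorphism type of the trisection. Summing with $E$ adds a split $O^1_{-1}$, and summing with $S_2$ or $S_3$ adds a split $O^1_0$.

As in \cite{GK,MZ2}, choose a genus $g$ Heegaard diagram $(\Sigma,\alpha,\beta)$ of $S^3$ such that $\Sigma$ contains $L$ with its framing, and the $i$th component of $L$ is dual to $\beta_i$ and misses the other $\beta_j$. Let $\gamma=L\cup\beta_{m+1}\cup\dots\cup\beta_g$. This gives a $(g;0,r,m)$--trisection $T$ of $X_L$, with $r=g-m$, whose link is $L\sqcup O_0^r$. By (1) and Theorem~\ref{T:Uniqueness}, for large $n$ we have
\[ T\#nE\ \cong\ rS_2\#mS_3\#nE . \]
Comparing the links of the two sides gives (2).
\end{proof}

\begin{thebibliography}{99}

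\bibitem{AS} J. Aramayona and J. Souto, \emph{Automorphisms of the graph of free splittings}, Michigan Math. J. 60 (2011).

\bibitem{FS1} R. Fintushel and R. Stern, \emph{Immersed spheres in $4$--manifolds and the immersed Thom conjecture}, Turkish J. Math. 19 (1995).

\bibitem{FS2} R. Fintushel and R. Stern, \emph{Knots, links, and $4$--manifolds}, Invent. Math. 134 (1998).

\bibitem{GK} D. Gay and R. Kirby, \emph{Trisecting $4$--manifolds}, Geom. Topol. 20 (2016); arXiv:1205.1565.

\bibitem{GST} R. Gompf, M. Scharlemann and A. Thompson, \emph{Fibered knots and potential counterexamples to the Property 2R and Slice-Ribbon Conjectures}, Geom. Topol. 14 (2010).

\bibitem{Haken} W. Haken, \emph{Some results on surfaces in $3$--manifolds}, in: Studies in Modern Topology, Math. Assoc. Amer. (1968).

\bibitem{Isl} G. Islambouli, \emph{Nielsen equivalence and trisections}, Geom. Dedicata 214 (2021); arXiv:1804.06978.

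\bibitem{Ju} A. Juh\'asz, \emph{Holomorphic discs and sutured manifolds}, Algebr. Geom. Topol. 6 (2006).

\bibitem{JTZ} A. Juh\'asz, D. Thurston and I. Zemke, \emph{Naturality and mapping class groups in Heegaard Floer homology}, Mem. Amer. Math. Soc. 273 (2021).

\bibitem{Kirby} R. Kirby, \emph{A calculus for framed links in $S^3$}, Invent. Math. 45 (1978).

\bibitem{Lau} F. Laudenbach, \emph{Sur les $2$--sph\`eres d'une vari\'et\'e de dimension $3$}, Ann. of Math. 97 (1973).

\bibitem{LP} F. Laudenbach and V. Po\'enaru, \emph{A note on $4$--dimensional handlebodies}, Bull. Soc. Math. France 100 (1972).

\bibitem{Lick} W. B. R. Lickorish, \emph{A representation of orientable combinatorial $3$--manifolds}, Ann. of Math. 76 (1962).

\bibitem{LS} R. Lyndon and P. Schupp, \emph{Combinatorial Group Theory}, Springer (1977).

\bibitem{MSZ} J. Meier, T. Schirmer and A. Zupan, \emph{Classification of trisections and the Generalized Property R Conjecture}, Proc. Amer. Math. Soc. 144 (2016); arXiv:1507.06561.

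\bibitem{MZ1} J. Meier and A. Zupan, \emph{Genus-two trisections are standard}, Geom. Topol. 21 (2017); arXiv:1410.8133.

\bibitem{MZ2} J. Meier and A. Zupan, \emph{Characterizing Dehn surgeries on links via trisections}, Proc. Natl. Acad. Sci. USA 115 (2018); arXiv:1707.08955.

\bibitem{Wald} F. Waldhausen, \emph{Heegaard-Zerlegungen der $3$--Sph\"are}, Topology 7 (1968).

\bibitem{Wall} C. T. C. Wall, \emph{On simply-connected $4$--manifolds}, J. London Math. Soc. 39 (1964).

\end{thebibliography}

\end{document}
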